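\documentclass[11pt, reqno]{amsart}

\usepackage[OT2, T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem, parskip}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
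\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\llp}{(\!(}
\newcommand{\rrp}{)\!)}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Hasse principle for simply connected groups]{The Hasse principle for simply connected groups over semi-global fields first fails in cohomological dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A semi-global field is the function field of a curve over a complete discretely valued field. Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala, and Suresh found semisimple simply connected groups that violate the Hasse principle over semi-global fields of cohomological dimension at least $6$, and left open whether smaller dimensions occur. We construct counterexamples in dimension $4$, for instance, over $\bQ_p\llp t\rrp(x)$, and prove that in residue characteristic $0$ this is optimal. More precisely, a semi-global field $F$ of residue characteristic $0$ that is not formally real satisfies the Hasse principle for all semisimple simply connected groups if and only if $\cd(F) \le 3$.
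\end{abstract}

\maketitle

\tableofcontents

\section{The Hasse principle over semi-global fields} \label{sec:intro}

For a semisimple simply connected group $G$ over a global field, theorems of Kneser, Harder, and Chernousov say that a $G$-torsor with a point in every completion has a rational point. One may ask the same over a \emph{semi-global field} $F$, that is, the function field of a curve over a complete discretely valued field $K$. The places are now the \emph{divisorial} valuations $v$, those given by prime divisors on regular projective models of $F$ over the ring of integers of $K$, and the \emph{Hasse principle} for an $F$-group $G$ is the triviality of
\[
\textstyle \Sha(F, G) := \Ker\left(H^1(F, G) \ra \prod_v H^1(F_v, G)\right).
\]
For $p$-adic $K$ and simply connected $G$, this triviality was conjectured in \cite{CTPS12}, and many classical groups were treated in \cite{Pre13}, \cite{Hu14}, \cite{PPS18}, and \cite{PS22}. For general $K$, the main tool is the field patching of Harbater--Hartmann--Krashen \cite{HHK09}, \cite{HHK15}. It has been combined with $R$-equivalence in \cite{CHHKPS22} for groups defined over the ring of integers of $K$, in \cite{Sur24} for groups of type $A_n$, and in \cite{GP23}, \cite{GP24} for flag varieties and for retract rational groups.

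The first simply connected groups with $\Sha(F, G) \neq 1$ were found by Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala, and Suresh \cite{CHHKPS22}. In their examples, the residue field $k$ of $K$ has $\cd(k) \ge 4$, so that $\cd(F) \ge 6$, and in their introduction they record the open question of whether there are counterexamples of smaller cohomological dimension. We answer this question and, when $k$ is of characteristic $0$, locate the exact threshold. By Theorem~\ref{thm:main} below, if $F$ is not formally real, then
\[
\Sha(F, G) = 1 \ \text{ for every semisimple simply connected $F$-group $G$} \quad \Longleftrightarrow \quad \cd(F) \le 3.
\]
The following cases illustrate the range of our results.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item
The field $k$ is $p$-adic, or a totally imaginary number field, or $\bC(a, b)$. Then $\cd(F) = 4$ and there is a counterexample over every $F$, including $F = k\llp t\rrp(x)$. If $\sqrt{-1} \in k$ and $F$ is the function field of the Tate curve with parameter $t^2$, then one may take $G = \SL_1(D)$ for an explicit biquaternion algebra $D$, see Proposition~\ref{prop:Tate}.

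\item
The field $k$ is $\bC(a)$, or $\bC\llp a\rrp$, or $\bQ^{\mathrm{ab}}$. Then $\cd(F) = 3$ and the Hasse principle holds for simply connected groups of all types, including trialitarian $D_4$ and $E_8$. The proof does not use the classification.
\end{enumerate}

Our counterexamples are ramified groups that become Platonov's constant groups, the ones used in \cite{CHHKPS22}, after a transcendental base change. This is what saves two dimensions. The positive direction follows the strategy of Gille--Parimala, which is based on loop torsors and on approximation by $R$-trivial elements. Its main input is Proposition~\ref{prop:M}, which concerns the reductive quotients of parahoric subgroups of simply connected groups.

From now on, all fields are of characteristic $0$, so $K = k\llp t\rrp$. We set $\vcd(F) := \cd(F(\sqrt{-1}))$. We recall that $\vcd(F) = \vcd(k) + 2$, see \cite[Chapter~II, \S\S4.2--4.3]{Ser02}, and that the $\ell$-cohomological dimension of a field that is not formally real is unchanged by finite extensions \cite{Ser65}. For a connected linear group $G$ over a field $\kappa$, we write $RG(\kappa) \subset G(\kappa)$ for the normal subgroup of \emph{$R$-trivial} elements. These are the values $c(1)$ of the rational maps $c\colon \bP^1_\kappa \dashrightarrow G$ that are defined at $0$ and $1$ and have $c(0) = 1$. A torus is \emph{quasi-trivial} if it is a product of tori of the form $\Res_{\kappa'/\kappa}(\bG_m)$. Such a torus is open in an affine space, so all its points are $R$-trivial.

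\section{A reduced norm equation over the Tate curve} \label{sec:Tate}

In this section, we fix a prime $\ell$, set $n := \ell^2$, and assume that $k$ contains a primitive $n$-th root of unity $\zeta$ and elements $a, b \in k^\times$ for which the symbol algebra $(a, b)_\ell$ is not split. We begin with a version of Platonov's examples \cite{Pla76}. Its proof uses the calculus of abelian crossed products from \cite{AS78}.

\begin{lemma} \label{lem:Platonov}
Over $k_1 := k(u_1, u_2)$, the algebra $D_1 := (a, u_1)_\ell \otimes (b, u_2)_\ell$ is a division algebra, and the element $\zeta \in \SL_1(D_1)(k_1)$ is not $R$-trivial.
\end{lemma}

\begin{proof}
Since $-1$ is an $\ell$-th power in $k$, the nontriviality of $(a, b)_\ell$ makes $a$ and $b$ independent modulo $\ell$-th powers. Thus, $L := k(a^{1/\ell}, b^{1/\ell})$ has Galois group $\Gamma \simeq (\bZ/\ell)^2$ over $k$. The algebra $D_1$ is the central localization of the twisted polynomial ring $L[X_1, X_2]$, in which $X_1, X_2$ commute with each other, act on $L$ through generators of $\Gamma$, and satisfy $X_i^\ell = u_i$. This ring is a domain, so $D_1$ is a division algebra. The lexicographic leading term gives a homomorphism $D_1^\times \ra L^\times \rtimes \bZ^2$ that is the identity on $L^\times$.

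Suppose that $\zeta$ is $R$-trivial. By Voskresenski\u{\i}'s theorem \cite[\S18.2]{Vos98}, the $R$-trivial elements of $\SL_1(D_1)(k_1)$ form the commutator subgroup of $D_1^\times$. Hence $\zeta$ lies in the commutator subgroup of $L^\times \rtimes \bZ^2$, which is $I_\Gamma L^\times$, where $I_\Gamma \subset \bZ[\Gamma]$ is the augmentation ideal.

Consider the symbol algebra $A := (a, b)_n$, with generators satisfying $\alpha^n = a$, $\beta^n = b$, and $\beta\alpha = \zeta\alpha\beta$. It contains $L = k(\alpha^\ell, \beta^\ell)$, on which the conjugations by $\beta$ and $\alpha$ induce generators $\sigma$ and $\tau$ of $\Gamma$. Since $\sigma - 1$ and $\tau - 1$ generate $I_\Gamma$, we have
\[
\textstyle \zeta = \frac{\tau(c)}{c} \cdot \frac{d}{\sigma(d)} \quad \text{for some} \quad c, d \in L^\times.
\]
This says that $c\beta$ and $d\alpha$ commute. The element $(c\beta)^\ell \in L^\times$ then commutes with both of them, so it lies in $k$. Consequently, $\alpha^\ell$ and $c\beta$ generate a central simple subalgebra of degree $\ell$, and $A$ is a tensor product of two algebras of degree $\ell$. This contradicts the equality $\ell[A] = [(a, b)_\ell] \neq 0$ in $\Br(k)$.
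\end{proof}

We now replace $u_1$ by a function on a curve and $u_2$ by the uniformizer $t$. Let $\cA_K$ be the ring of those Laurent series in $z$ over $K = k\llp t\rrp$ that converge on all of $\bG_m$, and let $\cM_K := \Frac(\cA_K)$. Every $r \in \bR$ gives a Gauss valuation on $\cM_K$, namely,
\[
\textstyle \nu_r(\sum_{i,\, j} c_{ij}t^iz^j) := \min\{i + rj : c_{ij} \neq 0\}, \quad \text{where} \quad c_{ij} \in k.
\]
Let $E$ be the Tate curve over $K$ with parameter $q := t^\ell$. Its function field $K(E) \subset \cM_K$ consists of the functions invariant under $z \mapsto qz$, and $E(\Omega) = \Omega^\times/q^\bZ$ for every complete valued extension $\Omega/K$, see \cite{Tat95}. The function
\[
\textstyle \Theta(z) := \prod_{m \ge 0}(1 - q^mz)\prod_{m \ge 1}(1 - q^mz^{-1}) \quad \text{satisfies} \quad \Theta(qz) = -z^{-1}\Theta(z).
\]
Thus, $\varphi(z) := \Theta(tz)/\Theta(z)$ and $\psi(z) := \Theta(z)/\Theta(\zeta z)$ satisfy
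\[
\varphi(qz) = t^{-1}\varphi(z) \quad \text{and} \quad \psi(qz) = \zeta\psi(z).
\]
It follows that $f := z\varphi^\ell$ and $\lambda := \psi^n$ lie in $K(E)$. We consider the central simple $K(E)$-algebra
\[
D := (a, f)_\ell \otimes (b, t)_\ell \quad \text{of degree} \quad n.
\]

\begin{prop} \label{prop:Tate}
The $\SL_1(D)$-torsor $\{\Nrd = \lambda\}$ is a nontrivial element of $\Sha(K(E), \SL_1(D))$. More precisely,
\begin{enumerate}[label={\upshape(\alph*)}]
\item \label{Tate-a}
$\lambda$ is an $n$-th power in $K(E)_v$ for every rank one valuation $v$ that is nonnegative on $k\llb t\rrb$;

\item \label{Tate-b}
no $g \in D$ satisfies $\nu_r(\Nrd(g)/\lambda - 1) > 0$ for all $r \in \bR$.
\end{enumerate}
\end{prop}

\begin{proof}
For \ref{Tate-a}, suppose first that $v$ is trivial on $K$. Then it comes from a closed point of $E$, say with residue field $K'$. This point lifts to a $z_0 \in K'^\times$, and $\psi$ has an expansion in $K(E)_v = K'\llp z - z_0\rrp$. If $v$ is nontrivial on $K$, then $\Omega := K(E)_v$ is a complete valued extension of $K$. The generic point of $E$ then lifts to a $z_0 \in \Omega^\times$, and $\lambda = \psi(z_0)^n$.

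For \ref{Tate-b}, we make $D$ constant. We set $K_1 := k_1\llp s\rrp$, form $\cA_{K_1}$ and $\cM_{K_1}$ with a new variable $w$, and consider the embedding
\[
\cM_K \hookrightarrow \cM_{K_1} \quad \text{given by} \quad t \mapsto u_2s^\ell \quad \text{and} \quad z \mapsto u_1w^\ell.
\]
The Gauss valuation of $\cM_{K_1}$ with $s$ of weight $1$ and $w$ of weight $r$ restricts to $\ell\nu_r$. The $K_1$-automorphism $\gamma\colon w \mapsto tw$ of $\cM_{K_1}$ restricts to $z \mapsto qz$. We have $f = u_1(w\varphi)^\ell$ and $t = u_2s^\ell$, and $\gamma$ fixes both $w\varphi$ and $s$, so there is a $\gamma$-equivariant isomorphism
\[
D \otimes_{K(E)} \cM_{K_1} \simeq D_1 \otimes_{k_1} \cM_{K_1}.
\]
Suppose that $g$ exists, and view $h := g/\psi$ as an element of the right side. Then $\gamma(h) = \zeta^{-1}h$, and $\Nrd(h) - 1$ has positive value at every Gauss valuation.

Write $h = e/d$ with $e \in D_1 \otimes_{k_1} \cA_{K_1}$ and $d \in \cA_{K_1}$. For a series in $s$ and $w$, let $\ini_r$ denote the sum of those terms $c_{ij}s^iw^j$ for which $i + rj$ is minimal. By convergence, as $r$ ranges over a compact interval, only finitely many terms of $e$ or of $d$ have $i + rj$ below a given bound. Thus, $\ini_r(e)$ and $\ini_r(d)$ are Laurent polynomials, and
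\begin{equation} \label{eqn:initial}
\ini_{r'}(e) = \ini_{r'}(\ini_r(e)) \quad \text{and} \quad \ini_{r'}(d) = \ini_{r'}(\ini_r(d)) \quad \text{for all $r'$ close to $r$.}
\end{equation}
Since $D_1$ stays a division algebra over $k_1(s, w)$, we have $\Nrd(\ini_r(e)) \neq 0$, so that
\[
\Nrd(\ini_r(e)) = \ini_r(\Nrd(e)) = \ini_r(d)^n.
\]
Therefore, $h_r := \ini_r(e)/\ini_r(d)$, which depends only on $h$ and $r$, has reduced norm $1$ and is homogeneous of weight $0$.

If $r$ is irrational, then $\ini_r(e)$ and $\ini_r(d)$ are monomials with the same exponent, so $h_r \in \SL_1(D_1)(k_1)$. By \eqref{eqn:initial}, we then have $h_{r'} = h_r$ for $r'$ close to $r$. If $r$ is rational, then the monomials of weight $0$ are the powers of a single one, so $h_r$ is a rational map $\bP^1_{k_1} \dashrightarrow \SL_1(D_1)$. By \eqref{eqn:initial}, this map is defined at $0$ and $\infty$, and its values there are the $h_{r'}$ for irrational $r'$ close to $r$ on either side. Since $\bR$ is connected, the class of $h_r$ modulo $R$-trivial elements is the same for all irrational $r$.

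On the other hand, $\gamma(s^iw^j) = u_2^js^{i + \ell j}w^j$, so for irrational $r$ we have
\[
h_{r + \ell} = \gamma(h)_r = \zeta^{-1}h_r.
\]
Hence $\zeta$ is $R$-trivial, in contradiction with Lemma~\ref{lem:Platonov}.
\end{proof}

\section{\texorpdfstring{$R$}{R}-equivalence on loop forms} \label{sec:loop}

The positive result rests on a study of simply connected groups over Laurent series fields. We first record two standard facts. The first is a weak form of the reduction of structure in \cite{CGR08}.

\begin{lemma} \label{lem:finite}
For a linear $\bQ$-group $\mathbf{G}$ with reductive identity component, every $\mathbf{G}$-torsor over a field is induced from a torsor under a finite $\bQ$-subgroup of $\mathbf{G}$.
\end{lemma}

\begin{proof}
The twist of $\mathbf{G}$ by the torsor has a maximal torus, so we may assume that $\mathbf{G}$ is the normalizer of a maximal $\bQ$-torus $T$, so that $\mathbf{G}^0 = T$. There is a finite $\bQ$-subgroup $S \subset \mathbf{G}$ that meets every component \cite[Theorem~1.1]{Bri15}. For a $\mathbf{G}$-torsor $Y$, the quotient $Y/S$ is a torsor under a twist of the torus $T/(T \cap S)$, so it has some finite order $m$. Let $T_m \subset T$ be the preimage of the $m$-torsion of $T/(T \cap S)$. Then $Y/ST_m$ has a rational point, so $Y$ reduces to $ST_m$.
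\end{proof}

\begin{lemma} \label{lem:powers}
Let $G$ be a semisimple group over a field $\kappa$, and let $N$ be the order of the automorphism group of its absolute root system.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \label{powers-a}
Every $N$-th power in $G(\kappa)$ is $R$-trivial.

\item \label{powers-b}
For a discrete valuation $v$ of $\kappa$, every $N$-th power in $G(\kappa_v)$ lies in the closure of $RG(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal $\kappa$-torus $T \subset G$ splits over an extension $\kappa'/\kappa$ of degree dividing $N$. The source of the norm map $\Res_{\kappa'/\kappa}(T_{\kappa'}) \ra T$ is quasi-trivial, and the image on points over any field contains the $N$-th powers. Thus, both claims hold for the $N$-th powers of points of $T$. Unipotent elements lie in copies of $\bG_a$, so \ref{powers-a} follows from the Jordan decomposition.

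For \ref{powers-b}, it remains to see that the union of the $T(\kappa_v)$ is dense in $G(\kappa_v)$. Regular semisimple elements are dense, and each lies in the centralizer of some regular semisimple $\xi \in \Lie(G) \otimes \kappa_v$. By the implicit function theorem, the centralizer of a $\xi' \in \Lie(G)$ close to $\xi$ is a maximal $\kappa$-torus that is conjugate to the centralizer of $\xi$ by an element of $G(\kappa_v)$ close to $1$.
\end{proof}

Let $H$ be a semisimple simply connected group over a field $\kappa$, equipped with an action of some $\mu_m$. Descent along the $\mu_m$-torsor $\kappa[x^{\pm 1}] \ra \kappa[x^{\pm 1/m}]$ turns $H$ into a group $G$ over $\kappa[x^{\pm 1}]$, which we call a \emph{loop form}. Its \emph{core} is the $\kappa$-group
\[
M := H^{\mu_m}, \quad \text{which comes with an embedding} \quad M_{\kappa[x^{\pm 1}]} \hookrightarrow G.
\]
The core is connected and reductive by Steinberg's theorem \cite[Theorem~8.1]{Ste68}.

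For example, let $G_0$ be a split simply connected group and let $S \subset \Aut(G_0)$ be a finite subgroup. The twist of $G_0$ by an $S$-torsor over $\kappa[x^{\pm 1}]$ is a loop form. Indeed, the torsor becomes constant over some $\kappa[x^{\pm 1/m}]$, and its descent datum is then constant too, because it takes values in a finite \'etale group. The finite \'etale covers of $\kappa\llp x\rrp$ come from $\kappa[x^{\pm 1}]$, so, by Lemma~\ref{lem:finite}, every semisimple simply connected group over $\kappa\llp x\rrp$ is the base change of a loop form.

\begin{prop} \label{prop:BT}
Let $G$ be a loop form over $\kappa[x^{\pm 1}]$ with core $M$, and set $L := \kappa\llp x\rrp$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \label{BT-a}
For every $N \ge 1$, the group $G(L)$ is generated by $M(\kappa)$ and the $N$-th powers.

\item \label{BT-b}
The algebraic fundamental group of $M$ fits into an exact sequence of $\Gal(\overline{\kappa}/\kappa)$-modules
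\[
0 \ra \Lambda_0 \ra \Lambda_1 \ra \pi_1(M) \ra 0 \quad \text{in which $\Lambda_0$ and $\Lambda_1$ are permutation lattices.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use Bruhat--Tits theory over $L$ and over its maximal unramified extension $L^{\mathrm{nr}}$, for which we refer to \cite[\S4.6 and \S\S5.1--5.2]{BT84} or \cite{KP23}. The group scheme
\[
\cG := (\Res_{\kappa\llb x^{1/m}\rrb/\kappa\llb x\rrb}(H))^{\mu_m}
\]
is a smooth affine model of $G_L$ whose closed fiber is the semidirect product of $M$ and a connected unipotent group. By tame descent for buildings \cite{Pra01}, the hyperspecial point defined by $H$ over $L^{\mathrm{nr}}(x^{1/m})$ is a point $o$ of the building of $G_L$. Its stabilizer in $G(L^{\mathrm{nr}})$ is the group of integral points of $\cG$. Hence $\cG$ is the parahoric group scheme at $o$, and $M$ is its reductive quotient.

For \ref{BT-a}, let $J \subset G(L)$ be the normal subgroup generated by the $N$-th powers. Consider a facet $\mathfrak{f}$ of the building of $G_L$, its parahoric group scheme $\cG_{\mathfrak{f}}$, and the surjection
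\[
P_{\mathfrak{f}} := \cG_{\mathfrak{f}}(\kappa\llb x\rrb) \twoheadrightarrow M_{\mathfrak{f}}(\kappa)
\]
onto the points of the reductive quotient. Every $g \in P_{\mathfrak{f}}$ with unipotent image lies in $J$. Indeed, its image in $\cG_{\mathfrak{f}}(\kappa)$ is unipotent, so it is the $N$-th power of a unipotent element $u$. The $N$-th power map of $\cG_{\mathfrak{f}}$ is \'etale at $u$, because $\sum_{i < N} \mathrm{Ad}(u)^i$ is invertible, so Hensel's lemma gives an $N$-th root of $g$. In particular, $\cG(\kappa\llb x\rrb) \subset M(\kappa)J$.

Choose an alcove $\mathfrak{c}$ whose closure contains $o$. Since $G$ is simply connected, $G(L)$ is generated by the $P_{\mathfrak{f}}$ for the faces $\mathfrak{f}$ of $\mathfrak{c}$. For such a face, $P_{\mathfrak{c}} \subset P_{\mathfrak{f}}$ is the preimage of the $\kappa$-points of a parabolic subgroup of $M_{\mathfrak{f}}$. These points generate $M_{\mathfrak{f}}(\kappa)$ together with the points of the opposite unipotent radical. Therefore, $P_{\mathfrak{f}} \subset P_{\mathfrak{c}}J \subset \cG(\kappa\llb x\rrb)J \subset M(\kappa)J$, and \ref{BT-a} follows.

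For \ref{BT-b}, let $S \subset M$ be a maximal $\kappa$-torus and set $X := X_*(S_{\overline{\kappa}})$. Then $S_{L^{\mathrm{nr}}}$ is a maximal split torus of the quasi-split group $G_{L^{\mathrm{nr}}}$, and we identify its apartment with $X_\bR$ by taking $o$ as the origin. Every affine root $\alpha$ has a coroot $\alpha^\vee \in X$, namely, the coroot of its gradient, and every relative root is such a gradient. These coroots span $X$. Indeed, since $G$ is simply connected, $X$ has a basis that consists of the sums over the inertia orbits of the simple absolute coroots, and each such sum is a relative coroot.

Choose an alcove of $X_\bR$ whose closure contains $o$. Let $\Delta$ be the corresponding set of simple affine roots, and let $\Delta_o \subset \Delta$ consist of those that vanish at $o$. The span of the $\alpha^\vee$ with $\alpha \in \Delta$ is stable under the simple reflections, so it contains all the coroots. We obtain a surjection $\bZ^\Delta \twoheadrightarrow X$. Its kernel $\Lambda_0$ has a canonical basis: each irreducible component of $\Delta$ contributes the unique primitive relation with positive coefficients among its coroots. The gradients of the elements of $\Delta_o$ form a basis of the root system of $M$, and $\Delta_o$ contains no whole component of $\Delta$. Consequently, the sequence
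\[
0 \ra \Lambda_0 \ra \bZ^{\Delta \setminus \Delta_o} \ra \pi_1(M) \ra 0
\]
is exact. The group $\Gal(\overline{\kappa}/\kappa)$ acts linearly on $X_\bR$ and permutes the affine roots. The Weyl group of $M$ permutes the alcoves at $o$ simply transitively. Thus, after correcting each Galois element by a unique element of this Weyl group, we get an action that preserves $\Delta$ and $\Delta_o$. It permutes the bases of $\Lambda_0$ and $\bZ^{\Delta \setminus \Delta_o}$. The Weyl group acts trivially on $\pi_1(M)$, so the induced action there is the natural one.
\end{proof}

The next statement is the only place in which we bound the cohomological dimension. Its reduction to the simply connected case by the norm principle is the method of \cite{Gil97} and \cite[\S4]{CTGP04}.

\begin{prop} \label{prop:M}
Let $k'$ be a field with $\cd(k') \le 1$ and set $\kappa := k'\llp y\rrp$. The core $M$ of every loop form over $\kappa[x^{\pm 1}]$ satisfies $M(\kappa) = RM(\kappa)$.
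\end{prop}

\begin{proof}
We will use Steinberg's theorem \cite[Theorem~1.9]{Ste65}: over a field of cohomological dimension $\le 1$, connected linear groups have no nontrivial torsors, so reductive groups are quasi-split. Every torus is the quotient of a quasi-trivial torus by a torus, so all the $k'$-points of $k'$-tori are $R$-trivial. By the Jordan decomposition, the same holds for all connected reductive $k'$-groups. We apply this to the cores of loop forms over $k'[y^{\pm 1}]$. Proposition~\ref{prop:BT}~\ref{BT-a} and Lemma~\ref{lem:powers}~\ref{powers-a} then give
\begin{equation} \label{eqn:sc}
G'(\kappa) = RG'(\kappa) \quad \text{for every semisimple simply connected $\kappa$-group $G'$.}
\end{equation}

By \cite[\S3 and \S6]{CT08}, the group $M$ has a flasque resolution. This consists of exact sequences
\[
1 \ra S \ra M' \ra M \ra 1 \quad \text{and} \quad 1 \ra G' \ra M' \xrightarrow{\chi} Q \ra 1,
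\]
in which $G'$ is semisimple simply connected, $Q$ is a quasi-trivial torus, and $S$ is a central torus such that $X_*(S)$ has vanishing $H^1$ for all open subgroups of $\Gal(\overline{\kappa}/\kappa)$. Moreover, $\pi_1(M) \cong X_*(Q)/X_*(S)$. With the notation of Proposition~\ref{prop:BT}~\ref{BT-b}, the lattice $X_*(Q) \times_{\pi_1(M)} \Lambda_1$ is an extension of $\Lambda_1$ by $X_*(S)$ and also of $X_*(Q)$ by $\Lambda_0$. Both extensions split by Shapiro's lemma. Thus, $S$ is a direct factor of a quasi-trivial torus, $H^1(\kappa, S) = 0$, and $M'(\kappa)$ surjects onto $M(\kappa)$. By \eqref{eqn:sc}, it remains to show that
\[
\chi(RM'(\kappa)) = Q(\kappa).
\]

We use the norm principle of Gille and Merkurjev, see \cite[Theorem~3.9]{Mer96} and \cite{Gil97}. It says that, for a homomorphism $\chi\colon M' \ra Q$ from a connected reductive group to a torus and for a finite extension $\kappa'/\kappa$, we have
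\[
N_{\kappa'/\kappa}(\chi(RM'(\kappa'))) \subset \chi(RM'(\kappa)).
\]
If $G'_{\kappa'}$ is quasi-split, then a maximal torus of a Borel subgroup of $M'_{\kappa'}$ is an extension of $Q_{\kappa'}$ by a quasi-trivial torus. This extension splits, so $\chi(RM'(\kappa')) = Q(\kappa')$. Now write $Q = \prod_i \Res_{\kappa_i/\kappa}(\bG_m)$. If $\kappa'$ contains $\kappa_i$, then $N_{\kappa'/\kappa}(Q(\kappa'))$ contains the subgroup $N_{\kappa'/\kappa_i}(\kappa'^\times)$ of the factor $\kappa_i^\times$ of $Q(\kappa)$. Hence it suffices to show that $\kappa_i^\times$ is generated by the norms from those finite extensions over which $G'$ is quasi-split.

We have $\kappa_i \simeq k''\llp y'\rrp$ with $k''/k'$ finite. The maximal unramified extension of $\kappa_i$ has cohomological dimension $1$, so $G'$ is quasi-split over a finite unramified extension of $\kappa_i$. Since $\cd(k'') \le 1$, the norm map of its residue field extension is surjective, so every unit of $k''\llb y'\rrb$ is a norm from it. In addition, $G'_{\kappa_i}$ comes from a loop form, so over some $\kappa_i(y'^{1/m})$ it is the base change of a $k''$-group, and is therefore quasi-split. The norm of $y'^{1/m}$ is a uniformizer of $\kappa_i$, and the claim follows.
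\end{proof}

\section{The threshold is four} \label{sec:main}

We now put the pieces together. Approximation transports the example of \S\ref{sec:Tate} to an arbitrary curve, and it also turns the results of \S\ref{sec:loop} into the factorization that field patching requires.

\begin{thm} \label{thm:main}
Let $k$ be a field of characteristic $0$, and let $F$ be the function field of a curve over $K = k\llp t\rrp$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \label{main-a}
If $\vcd(F) \ge 4$, then there are a semisimple simply connected $F$-group $G$ and a nontrivial $G$-torsor that has an $F_v$-point for every rank one valuation $v$ that is nonnegative on $k\llb t\rrb$.

\item \label{main-b}
If $\cd(F) \le 3$, then $\Sha(F, G) = 1$ for every semisimple simply connected $F$-group $G$.
\end{enumerate}
In particular, if $F$ is not formally real, then the Hasse principle holds for all semisimple simply connected $F$-groups if and only if $\cd(F) \le 3$.
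\end{thm}

We recall what we need from patching. Let $X$ be a regular projective $k\llb t\rrb$-model of $F$ whose reduced closed fiber $X_0$ has strict normal crossings. For a point $P \in X_0$, the field $F_P$ is the fraction field of $\widehat{\mathscr{O}}_{X,\, P}$. For a closed $P$, a \emph{branch} at $P$ is a height one prime $\wp \subset \widehat{\mathscr{O}}_{X,\, P}$ that contains $t$, and $F_\wp$ is the $\wp$-adic completion of $F_P$. Let $\sP \subset X_0$ be a finite set of closed points that contains the nodes and meets every component. Each component $U$ of $X_0 \setminus \sP$ has a field $F_U$, the fraction field of the $t$-adic completion of the ring of those elements of $F$ that are regular along $U$. For a linear $F$-group $G$, the isomorphism classes of those $G$-torsors that are trivial over all the $F_U$ and over all the $F_P$ with $P \in \sP$ correspond to the double cosets
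\begin{equation} \label{eqn:cosets}
\textstyle \prod_U G(F_U) \,\backslash \prod_{P \in \sP}\prod_{\wp \text{ at } P} G(F_\wp)\, / \prod_{P \in \sP} G(F_P),
\end{equation}
see \cite[Corollary~3.6]{HHK15}. A torsor that is trivial over $F_P$ for every point $P \in X_0$ is of this kind for every large enough $\sP$, see \cite[Corollary~5.9]{HHK15} or \cite[Proposition~1.1]{CHHKPS22}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main-a}]
We have $\vcd(k) \ge 2$, so there is a prime $\ell$ such that every finite extension of $k(\sqrt{-1})$ has $\ell$-cohomological dimension $\ge 2$. Every finite extension of $k$ is therefore contained in a finite extension $k'$ that contains the $\ell^2$-th roots of unity and has $\Br(k')[\ell] \neq 0$. By the Merkurjev--Suslin theorem, some symbol $(a, b)_\ell$ over $k'$ is not split. Thus, we may choose a closed point $c$ of the regular proper curve of $F$ and a finite extension $K'$ of its residue field to which \S\ref{sec:Tate} applies. We form $E$, $D$, and $\lambda$ over $K'$.

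For $g \in K'(E)$, the function $r \mapsto |g|_r := 2^{-\nu_r(g)}$ is continuous and periodic. Let $B$ be the completion of $K'(E)$ for the norm $\|g\| := \sup_r |g|_r$. The ring $B$ embeds into the product of the completions of $K'(E)$ at the $\nu_r$, so it is reduced. The function $r \mapsto |g|_r$ is continuous for every $g \in B$, so $B$ has no idempotents other than $0$ and $1$. Moreover, $\lambda$ is not the reduced norm of an element of $D \otimes_{K'(E)} B$, because a close enough approximation $g \in D$ of such an element would contradict Proposition~\ref{prop:Tate}~\ref{Tate-b}.

We now embed $F$ into $B$. A uniformizer $x \in F$ at $c$ gives an embedding $F \subset K'\llp x\rrp$, and $F = K(x)[\xi]$ for some $\xi \in K'\llb x\rrb$. The series $\xi$ is algebraic, so it has a positive radius of convergence. Choose a nonconstant $x_0 \in K'(E)$, and scale it so that $\|x_0\|$ is smaller than this radius. Then $x \mapsto x_0$ and $\xi \mapsto \xi(x_0)$ define a $K$-algebra map $F \ra B$. The subring $F' \subset B$ generated by $F$ and $K'(E)$ is finite over each of them. It is reduced and has no nontrivial idempotents, so it is a field.

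The $\SL_1(D_{F'})$-torsor $Z' := \{\Nrd = \lambda\}$ has no $F'$-point, since it has no $B$-point. Every rank one valuation $v'$ of $F'$ that is nonnegative on $k\llb t\rrb$ restricts to a valuation of $K'(E)$ to which Proposition~\ref{prop:Tate}~\ref{Tate-a} applies, so $Z'(F'_{v'}) \neq \emptyset$. Hence the group $G := \Res_{F'/F}(\SL_1(D_{F'}))$ and its torsor $\Res_{F'/F}(Z')$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main-b}]
Let $Z$ be a $G$-torsor whose class lies in $\Sha(F, G)$. We first show that $Z$ is trivial over every $F_P$ on a suitable model. This comparison is due to Gille--Parimala \cite{GP24}. We include the argument because we need the local form of $G$ that it produces.

Let $G_0$ be the split form of $G$ over $\bQ$. The pairs that consist of a form of $G_0$ and a torsor under it correspond to the torsors under $\mathbf{G} := G_0 \rtimes \Aut(G_0)$. By Lemma~\ref{lem:finite}, the pair $(G, Z)$ is induced from a torsor $Y$ under a finite $\bQ$-subgroup of $\mathbf{G}$. By resolution of singularities for surfaces, we may choose the model $X$ so that $Y$ extends over the complement of a strict normal crossings divisor that contains $X_0$.

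Fix a closed point $P \in X_0$, with residue field $k'$, and a branch $\wp$ at $P$. We may write $\widehat{\mathscr{O}}_{X,\, P} = k'\llb x, y\rrb$ in such a way that the divisor lies in $\{xy = 0\}$ and $\wp = (x)$. Then
\[
k'[x^{\pm 1}, y^{\pm 1}] \subset \kappa[x^{\pm 1}] \subset F_P \subset F_\wp = \kappa\llp x\rrp, \quad \text{where} \quad \kappa := k'\llp y\rrp.
\]
The field $F$ is not formally real, because $\cd(F)$ is finite. Since $F \subset k'\llp y\rrp\llp x\rrp$, neither is $k'$. Thus, $\cd(k') = \vcd(k) \le 1$.

By Abhyankar's lemma, the finite \'etale covers of $k'\llb x, y\rrb[\frac{1}{xy}]$ come from $k'[x^{\pm 1}, y^{\pm 1}]$. Hence $Y_{F_P}$ descends to this last ring, and so gives a pair $(G_1, Z_1)$ over $k'[x^{\pm 1}, y^{\pm 1}]$ whose base change to $F_P$ is that of $(G, Z)$. The $\mathbf{G}$-torsors that correspond to $(G_1, Z_1)$ and to $(G_1, G_1)$ both reduce to finite subgroups, so they are loop torsors in the sense of Gille--Pianzola. They become isomorphic over $F_\wp$, because this field contains the completion of $F$ along a component of $X_0$. The acyclicity theorem \cite[Theorem~8.1]{GPi13} says that, for a linear $k'$-group, loop torsors over $k'[x^{\pm 1}, y^{\pm 1}]$ that become isomorphic over $k'\llp y\rrp\llp x\rrp$ are isomorphic. Therefore, $Z_1$ is trivial and $Z(F_P) \neq \emptyset$.

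At the generic points $P$ of $X_0$, we have $Z(F_P) \neq \emptyset$ by assumption. It remains to show that \eqref{eqn:cosets} is a single point for arbitrarily large $\sP$. This follows from the two claims below, which are modeled on the factorization arguments of \cite{HHK09} and \cite{GP23}.

\emph{Claim 1. For every closed $P \in X_0$, the group $G(F_P)$ is dense in $\prod_{\wp \text{ at } P} G(F_\wp)$.}

We first consider a single branch $\wp$, with the notation above. The base change of $G_1$ to $\kappa[x^{\pm 1}]$ is a loop form. Its core $M$ embeds into $G$ already over $F_P$, so Proposition~\ref{prop:M} gives
\[
M(\kappa) = RM(\kappa) \subset RG(F_P).
\]
By Lemma~\ref{lem:powers}~\ref{powers-b}, the closure of $RG(F_P)$ in $G(F_\wp)$ also contains the $N$-th powers. By Proposition~\ref{prop:BT}~\ref{BT-a}, this closure is therefore all of $G(F_\wp)$.

Suppose now that there are two branches $\wp$ and $\wp'$ at $P$. For $g \in RG(F_P)$, choose a rational map $c\colon \bP^1_{F_P} \dashrightarrow G$ with $c(0) = 1$ and $c(1) = g$. We evaluate $c$ at elements of $F_P$ that tend to $1$ at $\wp$ and to $0$ at $\wp'$, and find that $(g, 1)$ lies in the closure of $G(F_P)$. This closure thus contains $G(F_\wp) \times 1$ and, by symmetry, also $1 \times G(F_{\wp'})$.

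\emph{Claim 2. There are arbitrarily large $\sP$ for which the trivial double coset in \eqref{eqn:cosets} is a neighborhood of the identity.}

By \cite[Proposition~6.6]{HH10}, every finite set of closed points of $X_0$ lies in the preimage $\sP$ of the point $\infty \in \bP^1_k$ under some finite map $X \ra \bP^1_{k\llb t\rrb}$. Let $z$ be the coordinate on the target, and set
\[
F_1 := \Frac(k[z]\llb t\rrb), \quad F_2 := \Frac(k\llb z^{-1}, t\rrb), \quad F_0 := k\llp z^{-1}\rrp\llp t\rrp.
\]
By \cite[Lemma~6.2]{HH10}, the three products in \eqref{eqn:cosets} are, from left to right, the groups of points of $\overline{G} := \Res_{F/K(z)}(G)$ over $F_1$, $F_0$, and $F_2$.

Set $d := \dim(\overline{G})$. Since $\overline{G}$ is unirational and the characteristic is $0$, there is a rational map $\alpha\colon \bA^d \dashrightarrow \overline{G}$ over $K(z)$ that is \'etale at $0$ with $\alpha(0) = 1$. Choose a rational map $\beta\colon \overline{G} \dashrightarrow \bA^d$ with $\beta(1) = 0$ whose differential at $1$ is inverse to that of $\alpha$. Then $\beta$ is injective on a neighborhood of $1$ in $\overline{G}(F_0)$, and near the origin we have a convergent expansion
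\[
\beta(\alpha(u_1)\alpha(u_2)) = u_1 + u_2 + (\text{terms of degree} \ge 2).
\]
The valuation ring $R_0 \subset F_0$ is the direct sum of $zk[z]\llb t\rrb \subset F_1$ and $k\llb z^{-1}, t\rrb \subset F_2$. For $u \in t^mR_0^d$, write $u = u_1 + u_2$ accordingly. Both projections are additive and do not increase the $t$-adic norm. For large $m$, the map $u \mapsto \beta(\alpha(u_1)\alpha(u_2))$ therefore differs from the identity by a contraction, so it is a bijection of $t^mR_0^d$ onto itself. It follows that every element of $\overline{G}(F_0)$ close to $1$ is of the form $\alpha(u_1)\alpha(u_2) \in \overline{G}(F_1)\overline{G}(F_2)$, as claimed.

By Claim 1, every double coset in \eqref{eqn:cosets} meets every neighborhood of the identity. By Claim 2, there is then only one double coset, so $Z$ is trivial.
\end{proof}

\begin{rem}
The proof of \ref{main-b} used the bound on $\cd(F)$ only through the equality $M(\kappa) = RM(\kappa)$. This equality also holds if $k'$ is real closed. Indeed, then $\vcd(\kappa) = 1$, so $H^1(\kappa, S)$ injects, for every torus $S$, into the product of the corresponding groups over the real closures of $\kappa$, see \cite{Sch96}. These groups vanish for flasque $S$, so all the points of $\kappa$-tori are $R$-trivial, and the Jordan decomposition gives the equality. Thus, the Hasse principle for simply connected groups also holds over function fields of curves over $\bR\llp t\rrp$. We do not decide the case of a formally real $F$ with $\vcd(F) = 3$, and we do not claim that $4$ is the least possible dimension of a counterexample in positive residue characteristic.
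\end{rem}

\end{document}
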